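# Exact Complexity of Matching Regexes with Single-Letter Backreferences using Conjunctive Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backreferences expose regex matchers to denial-of-service attacks. The known fast algorithms cover particular classes of regexes and do not tell whether a regex outside these classes is inherently slow. We give a classification for regexes with single-letter or fixed-length capture groups over unbounded alphabets, and more generally for register automata. An automaton is classified together with its *refinements*, which add finite-state restrictions to it. If no capture or backreference is iterated, we compute finitely many Boolean conjunctive queries such that the worst-case exponent of matching equals the exponent of the hardest query. This equality is unconditional and holds for any number of groups. When iteration is allowed, a decidable acyclicity condition guarantees near-linear matching. For a class that includes the whole non-iterated case, failure of the condition makes matching as hard as triangle detection or a higher Loomis–Whitney query. We also show that the corresponding question about the language of a single register automaton is undecidable, unless triangles can be detected in near-linear time.

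## 1 Introduction

A server that matches a fixed regex against untrusted text needs a matcher whose running time is close to linear in the text. Otherwise it is open to a *regular expression denial of service* (ReDoS). Finite automata provide this guarantee for basic regexes. With backreferences, matching is NP-hard when the regex is part of the input [3], and even a fixed regex may be expensive.

Havlena, Holík, Lengál, Vašák, and Gulčíková [18] study regexes whose capture groups hold single letters. They translate such a regex into a register automaton and try to determinize it into a *register set automaton*. This is guaranteed to work for one capture group. When it works, their general bound over an unbounded alphabet is quadratic. When it fails, one does not learn whether another method could succeed. Kumabe and Uezato [20] give a near-linear algorithm for regexes that execute one backreference, and ask which other classes admit one.

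Counting groups does not answer this question. Let `.` denote any character except `;`, let `_` denote any character, and consider

> $\mathcal E_{\rm sep}$ = `.*(.).*;.*(.).*;.*(.).*\3\2\1.*`
>
> $\mathcal E_{\triangle}$ = `_*a(.).*b(.)_*c\2\1_*`

The first is the running example of [18]. It has three groups and is easy to match. The second has two groups and detects triangles (compare the reduction in [20]). Given a graph, use its vertices as characters. For each vertex with neighbours $u_1,\dots,u_d$, write the block $\mathtt a u_1\cdots\mathtt a u_d\,\mathtt b u_1\cdots\mathtt b u_d\,\mathtt ;$. Then write $\mathtt c uv$ for each edge $uv$. The text matches exactly when two neighbours of some vertex are adjacent.

In this paper, we explain this difference and determine the exponent of matching. We classify an automaton together with its *refinements*. A refinement keeps the captures and backreferences, but may use finer character classes and additional finite-state control. For instance, it may forbid a new delimiter between two groups. This plays the role of self-join-freeness in database theory. For register automata in general, some such convention is necessary (Section 6.3).

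We associate hypergraphs with every register automaton $\mathcal A$. Their vertices are the captured values and the parts of a text that an attacker can replace by long lists of candidates. Each hypergraph $H$ defines a Boolean conjunctive query $\mathrm{CQ}(H)$. Write $\exp$ for the optimal exponent of the running time. If no capture or backreference is iterated, a computable finite set $\mathcal H_0(\mathcal A)$ of these hypergraphs satisfies

$$\max_{\mathcal B\text{ refines }\mathcal A}\exp(\mathcal B)\;=\;\max_{H\in\mathcal H_0(\mathcal A)}\exp(\mathrm{CQ}(H)).$$

The equality uses no hardness hypothesis. It therefore remains valid as algorithms improve, as they recently did for hypercliques [4].

**Contribution.** Our results are the following.

1. We prove the exact classification above for all automata without iterated register accesses, with any number of registers and with both equality and disequality tests (Theorem 5.3).
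2. We give a near-linear algorithm for every automaton with equality tests whose hypergraphs are all acyclic. Accesses may be iterated arbitrarily, and the condition is decidable (Theorem 6.1).
3. We prove a matching hardness result whenever loops can be traversed without accessing registers. This gives a dichotomy between near-linear time and Loomis–Whitney hardness (Theorem 6.1).
4. We show that, without refinements, near-linear matchability of register automata is undecidable unless triangle detection is near-linear (Proposition 6.4).

## 2 Preliminaries

**Data Words.** Fix a finite alphabet $\Sigma$ of *labels*, an infinite data domain, and a number $\ell\ge1$ of *fields*. A data word of length $n\geq1$ has a label and $\ell$ data values at each position $p\in\{1,\dots,n\}$. A pair of a position and a field is a *slot*. The *cuts* are $0,\dots,n$. Position $p$ has endpoints $p-1$ and $p$, and $(i,j]$ is the interval of positions between cuts $i$ and $j$.

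Automata and queries are fixed, and constants may depend on them. We use the word RAM. The notation $\tilde O$ hides polylogarithmic factors, and *near-linear* means $\tilde O(n)$. The *exponent* of a problem is the infimum of the $c\ge1$ for which it has an $O(n^c)$ algorithm. The exponent of an automaton is that of membership in its language.

**Register Automata [19].** A nondeterministic register automaton (NRA) is a tuple $\mathcal A=(Q,\mathbf R,\Delta,I,F)$ of states, registers, transitions, initial states, and final states. A transition has a source, a label, a guard, an update, and a target. The guard is a conjunction of equalities and disequalities between fields and registers. The update assigns to each register a field, a register, or the undefined value $\bot$. Initially all registers hold $\bot$. An NRA$^=$ has no disequalities. For $\ell=1$, this is the model of [18].

A transition is *idle* if its guard is empty and its update is the identity. Otherwise it is an *access*. The automaton is

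- *bounded-use* if no access lies on a cycle;
- *idling* if every state with a cycle labelled $u\in\Sigma^+$ also has a cycle of idle transitions labelled $u$.

Every bounded-use automaton is idling.

**Paths and Variables.** A *path* is a sequence of transitions that is an accepting run on some data word. Along a path, each register holds either $\bot$ or the value of a specific earlier slot. The guards thus impose equalities and disequalities between slots. The equalities generate an equivalence relation, and its classes of size at least two are the *variables* of the path. Giving different classes different values satisfies all guards.

A variable *occurs* at the positions of its slots, all of which are read by accesses. It *crosses* a cut if it occurs on both sides. A crossing variable has one of its slots stored in a register at that cut, which gives the following.

**Fact 2.1.** *At most $|\mathbf R|$ variables cross any cut.*

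**Refinements.** An NRA $\mathcal B$, possibly over another label alphabet, *refines* $\mathcal A$ if its labels and states can be mapped to those of $\mathcal A$ as follows. Initial states go to initial states, final states go to final states, and each transition goes to a transition with the same guard and update.

One refinement is the *masked automaton* $\mathcal A^\flat$. It has the states of $\mathcal A$ and the labels $\Sigma\times2^\Delta$. A transition $\tau$ of $\mathcal A$ with label $a$ can read $(a,M)$ exactly when $\tau\in M$. Thus each input letter says which transitions are enabled.

**Regexes.** A regex with single-letter groups translates into an NRA$^=$ [18]. We take a character as its own data value, and as its label we take the set of character classes of the regex that contain it. Fixed-length groups are sequences of single-letter ones. If no group or backreference is under a star, the automaton is bounded-use.

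A refinement of such an automaton is again a regex in the syntax of [18]: write each letter as its label followed by its data character, and apply Kleene's theorem to the sequences of operations. Data values can also stand for whole tokens, so an unbounded domain arises even for ASCII text.

**Conjunctive Queries.** An instance of $\mathrm{CQ}(H)$ gives, for each edge $e$ of the hypergraph $H$, a relation whose tuples assign values to the vertices of $e$. It is *positive* if some assignment to all vertices restricts to a tuple of every relation. Its size $N$ is the total number of tuples.

We call $H$ *acyclic* if the following equivalent conditions hold [6].

1. The edges can be arranged in a tree, a *join tree*, in which the edges containing any given vertex are connected.
2. The *primal graph*, which joins vertices sharing an edge, is chordal, and each of its cliques lies in an edge.
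3. Repeatedly removing *ears* reduces $H$ to one edge. An edge is an ear if all the vertices it shares with other edges lie in a single other edge.

Acyclic queries take near-linear time [28]. The *Loomis–Whitney query* $\mathrm{LW}_j$ has as edges all $(j-1)$-element subsets of a $j$-element set, so $\mathrm{LW}_3$ is triangle detection. If $H$ is not acyclic, some $\mathrm{LW}_j$ with $j\ge3$ reduces to $\mathrm{CQ}(H)$ in near-linear time ([12], see [21, Section 3.1]). We know of no near-linear algorithm for any of these queries.

## 3 Hypergraphs of Register Automata

For $u\in\Sigma^+$, let $\mu(u)$ be the Boolean $Q\times Q$ matrix of reachability along $u$, ignoring guards and updates. Consider a path $\pi$ with label word $u$ and states $q_0,\dots,q_n$. A nonempty interval $(i,j]$ is *pumpable* if the matrix $e$ of its label word satisfies

$$e^2=e\qquad\text{and}\qquad e(q_i,q_i)=e(q_j,q_j)=1.$$

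Intuitively, the interval can be replaced by a list of copies. A run may use any one copy and wait through the others.

A *boxing* of $\pi$ is a rooted tree $T$ whose nodes, called *boxes*, carry intervals. The root carries $(0,n]$, and every other box carries a pumpable interval. The children of a box carry disjoint subintervals of it, and a child may carry the same interval as its parent. A position is *direct* in the deepest box containing it. The *items* of a box are its children and its direct positions. We count a box among its own ancestors.

A variable is *visible* in a box $b$ if it occurs at a direct position of an ancestor of $b$. Put

$$E(b)=\{\text{ancestors of }b\}\cup\{\text{variables visible in }b\}.$$

This is the information fixed by choosing one copy of $b$. The hypergraph $H(\pi,T)$ has the edges $E(b)$ for $b\in T$. Let $\mathcal H(\mathcal A)$ be the set of all these hypergraphs. We call $\mathcal A$ *acyclic* if every member of $\mathcal H(\mathcal A)$ is acyclic. This does not restrict the cycles of its transition graph.

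**Example 3.1.** In $\mathcal E_\triangle$, put a box around each capture, a box $J$ around both, and a box around `c\2\1`. Repeating their label words makes the matrices idempotent. Apart from the root and vertices private to one edge, the maximal edges are $\{J,x\}$, $\{J,y\}$, and $\{x,y\}$, which form a triangle.

**Example 3.2.** In $\mathcal E_{\rm sep}$, no pumpable interval contains a semicolon or has an endpoint strictly inside `\3\2\1`. Boxes without accesses can be removed as ears. Each remaining maximal edge belongs to a capture or to the three backreferences. The latter edge contains every vertex that two of these edges share, so the automaton is acyclic.

**Example 3.3.** Every automaton with one register is acyclic. First, repeatedly discard any non-root leaf box whose visible variables are all either visible in its parent or confined to the box. Its edge is an ear. The edges of inner boxes are ears too.

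Now remove the remaining leaves from right to left. Let $b$ be the last leaf, $b'$ the preceding one, and $a$ their deepest common ancestor. Outside $E(a)$, the edge $E(b)$ can share only the variable $x$ that crosses the left end of the child of $a$ containing $b$. If $x$ is shared, it is visible in an earlier leaf below $a$. Otherwise $x$ would cross both ends of $b'$ without being visible there, and by Fact 2.1, $b'$ would have been discarded. So $E(b)$ is an ear.

The *type* of $(\pi,T)$ consists of the sequence of accesses of $\pi$, the tree $T$ without its intervals, and the box in which each access is direct. The type determines $H(\pi,T)$. A boxing is *reduced* if each non-root box contains an access and has no child containing all its accesses. A bounded-use automaton has finitely many types of reduced boxings. Let $\mathcal H_0(\mathcal A)\subseteq\mathcal H(\mathcal A)$ be the set of their hypergraphs.

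**Proposition 3.4.** *Acyclicity of an NRA is decidable. For a bounded-use NRA, the types of reduced boxings, and hence $\mathcal H_0(\mathcal A)$, are computable.*

*Proof.* Encode $(\pi,T)$ as an ordered tree whose inner nodes are the boxes and whose leaves are the transitions. Monadic second-order logic (MSO) can express the matrix of an interval, the slot held by a register at a cut, and, by transitive closure, the equivalence of slots. It can therefore say that no guard requires equality with $\bot$ or disequality within a class. So the valid encodings are MSO-definable.

Represent each variable by its first slot. Then the vertices and edges of $H(\pi,T)$ are MSO-definable, and so is condition 2 of acyclicity. Having a given type is also MSO-definable. Both claims follow because MSO satisfiability on finite trees is decidable [27]. ∎

## 4 From Queries to Matching

We first show that an attacker can make the matcher evaluate any query in $\mathcal H(\mathcal A)$.

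**Theorem 4.1.** *Let $\mathcal A$ be idling and $H\in\mathcal H(\mathcal A)$. There is a refinement $\mathcal B$ of $\mathcal A$ with the following property. An instance of $\mathrm{CQ}(H)$ of size $N$ can be turned, in time $\tilde O(N)$, into words of total length $O(N)$ such that $\mathcal B$ accepts one of them iff the instance is positive. If $\mathcal A$ is bounded-use, one can take $\mathcal B=\mathcal A^\flat$.*

*Proof.* Let $H=H(\pi,T)$. Let the accesses of $\pi$ be $\tau_1,\dots,\tau_m$, at positions $t_1<\dots<t_m$. For $1\le i<m$, let $b_i$ be the deepest box containing $t_i$ and $t_{i+1}$.

*The automaton.* Let $\mathcal C$ have layers $0,\dots,m$, each a copy of $Q$ with all idle transitions. The access $\tau_i$ leads from layer $i-1$ to layer $i$. The initial state is the first state of $\pi$ in layer $0$, and the final state is its last state in layer $m$. Take $\mathcal B=\mathcal C^\flat$.

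*The words.* Let $R_b$ be the relation on $E(b)$. Working bottom-up, delete each tuple of $R_b$ that has no extension in the relation of some child. This preserves the answer. For $\alpha\in R_b$, define a word $w(b,\alpha)$, called a *copy* of $b$, by replacing the items of $b$ in order:

- A direct position becomes a letter with the same label. A slot of a variable $x$ receives the value $(x,\alpha(x))$. Any other slot receives a constant of its own.
- A child $b'$ becomes the concatenation of the words $w(b',\alpha')$ over all $\alpha'\in R_{b'}$ extending $\alpha$. This list is nonempty.

The masks enable $\tau_i$ exactly at the copies of $t_i$. They enable all idle transitions, except that those of layer $i$ are disabled at the first letter of each copy of $b_i$.

Output one word for each tuple of the root. Each tuple produces at most one copy, so the total length is $O(N)$. By induction and idempotence, every copy of a box has the same matrix as the box.

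*A solution gives a run.* A satisfying assignment selects one copy of each box, inside the selected copy of its parent. Follow $\pi$ on the direct positions of the selected copies. In the list of copies of a box $(i,j]$, wait in $q_i$ before the selected copy and in $q_j$ after it. The necessary cycles exist by pumpability, and they can be taken idle because $\mathcal A$ is idling.

For $1\le i<m$, layer $i$ is used only inside the selected copy of $b_i$, after its first letter. Hence the masks are respected. At the accesses, two slots have equal values exactly when they are equivalent, so all guards hold.

*A run gives a solution.* An accepting run executes each $\tau_i$ at a copy of $t_i$. Suppose $\tau_i$ and $\tau_{i+1}$ were executed in different copies of $b_i$. The first letter of the later copy is not a copy of $t_{i+1}$, since $b_i$ contains $t_i<t_{i+1}$. That letter would therefore be read by an idle transition of layer $i$, which is disabled. It follows that all accesses in any box are executed within one copy of that box.

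Select these copies. For boxes without accesses, proceed top-down and select any copy inside the selected copy of the parent. Each selected tuple extends that of its parent, so the tuples agree on box vertices. The value that a selected tuple gives to a variable is written at one of the executed accesses. The guards make all these values equal. The tuples therefore form a satisfying assignment.

*The bounded-use case.* Remove the states of $\mathcal C$ that lie on no route from the initial to the final state. If a state of $\mathcal A$ survived in layers $i<j$, then $\tau_{i+1}$ would lie on a cycle. So the remaining part of $\mathcal C$ is a subgraph of $\mathcal A$. Masks on $\mathcal A$ can restrict runs to this subgraph, and the masks on the first and last letter can fix the initial and final state. ∎

## 5 From Matching to Queries

The words in Theorem 4.1 are nested lists. For the converse, we show that every text can be treated as a nested list, at polylogarithmic cost.

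### 5.1 Local Boxings

We use Simon's factorization forest theorem [26, 8]. There is a constant $h$, depending only on $\mu$, such that every label word is the sequence of leaves of a tree of height at most $h$ with the following property. Each inner node either has two children or is *idempotent*, meaning that the factors of all its children have the same idempotent matrix. Such a tree can be computed in linear time.

A *row* of a boxing is a box $J$ together with boxes in its subtree, its *cells*, such that the cells partition $J$ and every union of consecutive cells is pumpable. The *cuts of the row* are the endpoints of its cells.

**Lemma 5.1.** *There is a constant $C$ with the following property. From a label word $u$ of length $n$, one can compute in time $\tilde O(n)$ sets $\mathrm{Near}(p)$ of $O(\log n)$ cuts, one for each position $p$, such that every path labelled $u$ has a boxing satisfying:*

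- **(L1)** *If a box contains $p$, the endpoints of all its items belong to $\mathrm{Near}(p)$.*
- **(L2)** *The ancestors of any box have at most $C$ direct positions in total.*
- **(L3)** *All but $C$ of the item endpoints of the ancestors of any box are cuts of at most $C$ rows.*

The sets depend only on $u$, whereas the boxing depends on the path.

*Proof.* Compute a Simon tree of $u$. Define the *core* of a node as its two endpoints together with the cores of its first $|Q|$ and last $|Q|$ children. Cores have bounded size because the height is bounded.

The set $\mathrm{Near}(p)$ contains the core of the root. In addition, consider each idempotent node above $p$, and say that $p$ lies in its $j$-th child. Add the core of its $j'$-th child whenever, for some $l\geq0$ with $2^l\le n$ and some multiple $z$ of $2^l$,

$$|z-j|\le2^l\qquad\text{and}\qquad|z-j'|\le|Q|. \tag{1}$$

This gives $O(\log n)$ cuts, within the stated time.

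*The boxing.* Fix a path. Consider an idempotent node with matrix $e$ and child boundaries $\gamma_0<\dots<\gamma_r$. Call the index $j$ *good* if the state $q$ at $\gamma_j$ satisfies $e(q,q)=1$. A state appearing at two boundaries has this property, since $e$ is idempotent. Hence at most $|Q|$ indices are not good. The interval between any two good boundaries is pumpable.

If there are at least two good indices, create a box between the first and the last. Split it recursively as follows. A box between good indices $g<g'$ is a cell if no good index lies strictly between them. Otherwise, let $z$ be the integer strictly between $g$ and $g'$ divisible by the largest power of two, say $2^l$. Split at a good index $c$ strictly between $g$ and $g'$ that is closest to $z$. Then

$$|c-z|\le|Q|\qquad\text{and}\qquad z-2^l\le g<g'\le z+2^l, \tag{2}$$

where the second part holds because $z\pm2^l$ are divisible by $2^{l+1}$.

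This produces a row, each cell of which covers at most $|Q|+1$ children. Do this at every idempotent node, and add a root box. Boxes created below a node lie within single children of that node, so the result is a boxing.

*Its properties.* Call the *outer items* of a Simon node $v$ the topmost boxes created at or below $v$, together with the positions of $v$ outside them. Their endpoints belong to the core of $v$. This follows by induction, because the children not covered by the row of $v$ are among its first and last $|Q|$ children.

The items of the root box are the outer items of the Simon root. The items of a cell are the outer items of the children it covers. So the root box and the cells have boundedly many items. They satisfy (L1), using $l=0$ and $z=j$ in (1) for cells.

A box that was split has two items and no direct positions. By (1) and (2), its splitting cut is in $\mathrm{Near}(p)$ for each of its positions $p$. Its own endpoints are item endpoints of its parent. Thus (L1) follows top-down.

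Finally, the ancestors of any box consist of the root, at most $h$ cells, and split boxes from at most $h$ rows. This proves (L2) and (L3). ∎

### 5.2 Bounded-Use Automata

**Theorem 5.2.** *Let $\mathcal B$ refine a bounded-use NRA $\mathcal A$. A word of length $n$ can be turned, in time $\tilde O(n)$, into polylogarithmically many instances of queries $\mathrm{CQ}(H)$ with $H\in\mathcal H_0(\mathcal A)$, such that $\mathcal B$ accepts the word iff one of the instances is positive.*

*Proof.* Map the labels to those of $\mathcal A$ and compute the sets $\mathrm{Near}(p)$. Also store the reachability matrices of the idle transitions of $\mathcal B$ in a segment tree. We can then test in time $O(\log n)$ whether idle transitions connect two given states across a given interval.

Assume first that there are no disequalities. We build one instance for each choice of

- a type of a reduced boxing of $\mathcal A$, with accesses $\tau_1,\dots,\tau_m$;
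- transitions $\sigma_1,\dots,\sigma_m$ of $\mathcal B$ that map to these accesses;
- states $y_0,\dots,y_m$ of $\mathcal B$, with $y_0$ initial and $y_m$ final.

There are constantly many choices. For $m=0$ one interval test decides the instance, so let $m\ge1$.

*The instance.* We seek positions $t_i$ and cuts $s_i$ such that

$$0=s_0<t_1\le s_1<t_2\le\dots<t_m\le s_m=n.$$

Assign $t_i$ to the box in which access $i$ is direct. For $0<i<m$, assign $s_i$ to the deepest box containing accesses $i$ and $i+1$. Call these numbers the *marks* of their boxes. The value of a box vertex will be the vector of its marks.

Say that access $i$ *passes* if $s_{i-1}<t_i\le s_i$ and, ignoring data, $\mathcal B$ can go from $y_{i-1}$ to $y_i$ across $(s_{i-1},s_i]$, using $\sigma_i$ at $t_i$ and idle transitions elsewhere. If access $i$ is direct in $b$, this depends only on the marks of the ancestors of $b$.

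To construct $R_b$, enumerate all positions $p$ and all choices from $\mathrm{Near}(p)$ for the marks of the ancestors of $b$. Keep a choice if every access direct in these ancestors passes, and slots of the same variable at these accesses hold equal values. The marks and these values form a tuple on $E(b)$. There are at most $2m$ marks, so the construction takes time $\tilde O(n)$.

*Correctness.* A satisfying assignment gives marks for which every access passes. Concatenating the corresponding pieces leads from an initial to a final state of $\mathcal B$. All slots of a variable hold the same value, so this is a run.

Conversely, map an accepting run to a path of $\mathcal A$ and take the boxing of Lemma 5.1. Consecutive accesses lie in different items of the deepest box containing both. Choose $s_i$ as an item endpoint between them, and $y_i$ as the state of the run there. Each $t_i$ is also an item endpoint of its box. By (L1), the marks of a box belong to $\mathrm{Near}(p)$ for all its positions $p$.

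Delete all non-root boxes that contain no access or have a child containing all their accesses. No deleted box has a mark, and the remaining boxing is reduced. The instance for its type is therefore positive.

*Disequalities.* Rename the data values to integers of $O(\log n)$ bits. The accesses impose constantly many disequalities between slots. For each, guess a bit on which the two values differ, and which of them has that bit set. This gives polylogarithmically many cases. In each case the conditions concern single slots, so they can be added to the definition of passing. ∎

Theorems 4.1 and 5.2 and Proposition 3.4 give the classification. For the lower bound, note that $\sum n_i^c\le(\sum n_i)^c$ when $c\ge1$. We read an empty maximum as $1$.

**Theorem 5.3.** *For every bounded-use NRA $\mathcal A$, the finite set $\mathcal H_0(\mathcal A)$ is computable, and*

$$\max_{\mathcal B\text{ refines }\mathcal A}\exp(\mathcal B)\;=\;\exp(\mathcal A^\flat)\;=\;\max_{H\in\mathcal H_0(\mathcal A)}\exp(\mathrm{CQ}(H)).$$

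Every algorithm for conjunctive queries thus yields a matcher. For example, the algorithm of [2] gives time $\tilde O(n^c)$, where $c$ is the largest submodular width in $\mathcal H_0(\mathcal A)$.

## 6 Matching in Near-Linear Time

We now allow accesses on cycles. A match can then contain unboundedly many backreferences, so we can no longer enumerate its possible types.

**Theorem 6.1.** *Let $\mathcal A$ be an NRA$^=$ or a bounded-use NRA. It is decidable whether $\mathcal A$ is acyclic, and the following hold.*

1. *If $\mathcal A$ is acyclic, then $\mathcal A$ and each of its refinements can be matched in time $\tilde O(n)$.*
2. *If $\mathcal A$ is idling and not acyclic, then some $\mathrm{LW}_j$ with $j\ge3$ reduces in near-linear time to matching a refinement of $\mathcal A$.*

Decidability is Proposition 3.4, and item 2 follows from Theorem 4.1. For bounded-use automata, item 1 follows from Theorem 5.2 and [28]. It remains to prove item 1 for an arbitrary acyclic NRA$^=$.

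If $\mathcal A$ is neither acyclic nor idling, item 2 applies after the accesses on its cycles are made optional. Indeed, adding an idle transition parallel to each of them makes the automaton idling and preserves $\mu$ and all existing paths.

### 6.1 Decomposing a Path

Fix a path of an acyclic automaton and its boxing from Lemma 5.1. A variable is *visible at* a position if it is visible in the deepest box containing that position. Put

$$K(p)=\{p-1,p\}\cup\{\text{variables visible at }p\}.$$

Let $G$ be the graph on cuts and variables obtained by making each $K(p)$ a clique. It is connected. A vertex *appears* at $p$ if it belongs to $K(p)$. Its *span* is the smallest interval containing all positions where it appears.

Each position $p$ lies in at most $\kappa=C\ell+|\mathbf R|+2$ spans. Two cuts appear at $p$, and by (L2) at most $C\ell$ variables do. A variable visible on both sides of $p$ but not at $p$ must occur on both sides, so Fact 2.1 bounds the rest.

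For a box $b$, let $X(b)$ consist of the variables visible in $b$ and the item endpoints of its ancestors. Each cut $c$ has a unique topmost box $o(c)$ for which it is an item endpoint. This is the deepest box with $c$ in its interior, or the root if $c\in\{0,n\}$. Thus $c\in X(b)$ iff $o(c)\in E(b)$. Also, every $K(p)$ lies in some $X(b)$. A join tree of the edges $E(b)$ is therefore a tree decomposition of $G$ with bags $X(b)$.

These bags may contain logarithmically many cuts, and recording a state at each of them would cost a polynomial factor. We show that the bags can be broken into pieces of constant size.

Write $\partial Z$ for the set of neighbours of $Z$ outside $Z$. A set $S$ is a *minimal separator* if $G-S$ has two components $Z_1,Z_2$ with $\partial Z_1=\partial Z_2=S$.

**Lemma 6.2.** *There is a constant $s$ such that every minimal separator of $G$ contained in some $X(b)$ has at most $s$ vertices.*

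*Proof.* Give position $p$ colour $i$ if $K(p)$ meets $Z_i$. No position has both colours, and every vertex of $S$ appears at positions of both colours. Between differently coloured positions there is a cut in $S$, since otherwise the intervening cuts would connect $Z_1$ and $Z_2$. So the span of every vertex of $S$ contains the position just before some cut in $S$. Hence $|S|$ is at most $\kappa$ times the number of cuts in $S$. By (L3), it suffices to bound the number of interior cuts of one row $J$ that lie in $S$.

Say that a variable *straddles* an interior cut $c$ of the row if it is visible at positions of $J$ on both sides of $c$. We claim that two distinct variables $x,y$ straddling $c$ are adjacent in $G$.

To see this, remove the boxes strictly between $J$ and its cells. Group the cells into two new boxes $J_1,J_2$, to the left and right of $c$. This is another boxing, with the same variables visible at each position. Its primal graph contains the cycle $J_1,x,J_2,y$, in which $J_1$ and $J_2$ are not adjacent. Since $\mathcal A$ is acyclic, this graph is chordal, so $x$ and $y$ share an edge. They are then visible at a common position, which proves the claim.

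Consequently, for each interior cut of the row, one of $Z_1,Z_2$ has no variable straddling it. Consider the $t$ such cuts in $S$ for which this holds of $Z_1$. They divide $J$ into segments, and each vertex of $Z_1$ appears in at most one segment. Each of the $t$ cuts is next to a position of colour $1$, so at least $t/2$ segments contain that colour.

Suppose at least two segments do. Since $Z_1$ is connected, each of them has a vertex of $Z_1$ that also appears outside $J$. These vertices are distinct, and their spans contain the first or the last position of $J$. There are at most $2\kappa$ of them. In either case, $t\le4\kappa$. The same holds for $Z_2$, so $S$ contains at most $8\kappa$ interior cuts of the row. ∎

A *minimal triangulation* of $G$ is an inclusion-minimal chordal supergraph on the same vertices. We use the following result of Bouchitté and Todinca [11]. Let $\Omega$ be a maximal clique of a minimal triangulation of $G$. Then $\partial Z$ is a minimal separator of $G$ for every component $Z$ of $G-\Omega$. Moreover, any two vertices of $\Omega$ that are not adjacent in $G$ lie together in one such $\partial Z$.

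**Lemma 6.3.** *The graph $G$ has a tree decomposition in which every bag has at most $\kappa(s+2)$ vertices and lies in some $X(b)$.*

*Proof.* Making every $X(b)$ a clique gives a chordal supergraph of $G$, all of whose cliques lie in sets $X(b)$. Take a minimal triangulation inside it. Its maximal cliques are the bags of a tree decomposition of $G$. Let $\Omega$ be one of them.

Choose $z_0\in\Omega$ whose span ends first, say at position $p-1$. At most $2\kappa$ vertices of $\Omega$ have $p-1$ or $p$ in their span. Every other $z\in\Omega$ has its span to the right of $p$, so it is not adjacent to $z_0$. Thus $z_0,z\in\partial Z$ for a component $Z$ of $G-\Omega$.

Adjacent vertices have intersecting spans, so $Z$ contains a vertex with $p$ in its span. There are at most $\kappa$ such components, and each has $|\partial Z|\le s$ by Lemma 6.2. ∎

### 6.2 The Algorithm

*Proof of Theorem 6.1(1).* Let $\mathcal B$ refine an acyclic NRA$^=$. Represent each path of $\mathcal B$ by a relational structure, its *pattern*. The elements are its cuts and variables. The relations are:

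- unary markers for the first and last cut;
- $\mathrm{Step}_\sigma(p-1,p)$ if the path takes transition $\sigma$ at position $p$;
- $\mathrm{Occ}_f(p,x)$ if field $f$ at position $p$ belongs to variable $x$.

As in Proposition 3.4, the class of patterns is MSO-definable.

Represent the input $w$ by a structure $\mathfrak S_w$ on its cuts and data values, with the first and last cut marked. Here $\mathrm{Step}_\sigma(p-1,p)$ holds if $\sigma$ has the label of position $p$, and $\mathrm{Occ}_f(p,d)$ holds if field $f$ at $p$ has value $d$. Since there are no disequalities, $\mathcal B$ accepts $w$ iff some pattern has a homomorphism to $\mathfrak S_w$.

Let $Y(p)$ consist of $\mathrm{Near}(p)$ and the data values at the positions whose right endpoints are in $\mathrm{Near}(p)$. Call a tuple *local* if it has length at most $\kappa(s+2)$ and its entries lie in one $Y(p)$. There are $\tilde O(n)$ local tuples.

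Suppose $w$ is accepted. Apply Lemma 6.3 to the image of the run in $\mathcal A$. Elements related in the pattern are adjacent in $G$, so we obtain a tree decomposition of the pattern. By (L1), the homomorphism given by the run sends $X(b)$ into $Y(p)$ for any $p$ in $b$. Thus it sends every bag to a local tuple.

A structure with such a decomposition can be built from structures with at most $\kappa(s+2)$ distinguished elements. One starts from structures all of whose elements are distinguished. The operations add an isolated distinguished element, forget or reorder distinguished elements, and glue two structures along their distinguished elements. By Courcelle's recognizability theorem [14], these structures fall into finitely many computable classes that are respected by the operations and determine whether a structure is a pattern.

We derive facts $(\theta,\bar a)$, where $\theta$ is a class and $\bar a$ is a local tuple. A fact asserts that some structure of class $\theta$ has a homomorphism to $\mathfrak S_w$ sending its distinguished elements to $\bar a$. The facts for the starting structures are checked directly. Each operation gives Horn rules, with gluing applied to two facts that have the same tuple. Accept if a fact is derived whose class consists of patterns.

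Every derived fact is true, so acceptance is sound. If $w$ is accepted by $\mathcal B$, the decomposition above gives a derivation using only local tuples, so the algorithm accepts. Each rule instance is determined by one local tuple and constantly many further choices. There are therefore $\tilde O(n)$ instances, and after sorting the facts, their closure is computed in linear time by unit propagation. ∎

### 6.3 Individual Languages

Theorem 6.1 describes the worst case over refinements. For automata with disequalities, it cannot be sharpened to a decidable test for a single language.

**Proposition 6.4.** *If triangle detection has no near-linear algorithm, it is undecidable whether a given bounded-use NRA with two registers can be matched in near-linear time.*

*Proof.* We adapt the error-detection argument for universality [22]. It is undecidable whether a finite set of tiles, with horizontal, vertical, and border constraints, tiles some finite rectangle, since such rectangles encode halting computations. Write a rectangle row by row with separators, using tiles as labels. Let $\mathcal A_0$ accept a word if one of the following holds:

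1. The format, a horizontal constraint, or a border constraint is violated.
2. The first entries of two consecutive rows have different data values.
3. Two entries in consecutive rows have equal values, and either their tiles violate the vertical constraint, or exactly one of them ends its row, or both have successors in their rows and these have different values.

This needs two registers and no access on a cycle. In a rejected word, induction along the rows shows that consecutive rows have the same length and satisfy the vertical constraints. Conversely, a tiling with column numbers as data values is rejected. So $\mathcal A_0$ is universal iff there is no tiling.

With a new label $\#$, let $\mathcal A$ accept $u\#v$ iff $\mathcal A_0$ accepts $u$ or the automaton of $\mathcal E_\triangle$ accepts $v$. If $\mathcal A_0$ is universal, membership is a regular condition on labels. Otherwise, fixing a rejected $u$ reduces triangle detection to membership. ∎

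## 7 Related Work

**Regex Matching.** The closest work is [18], from which we take the class of regexes and their translation. It provides an implemented online matcher, whereas our algorithms work on the whole text. We do not claim that every automaton determinized there is acyclic.

For groups of unbounded length, Nogami and Terauchi [23] and Kumabe and Uezato [20] treat one backreference. Bille, Gørtz, and Jessen [7] treat non-iterated groups with disjoint scopes in near-quadratic time, using dyadic intervals. Schmid [25] bounds the exponent in terms of the number of simultaneously active variables. These works give algorithms for subclasses and hardness results for particular regexes. The dichotomies of [5, 13] concern basic regexes, classified by their operators, with the regex as part of the input.

**Conjunctive Queries.** Abo Khamis, Chichirim, Kormpa, and Olteanu [1] use segment trees to prove that queries with intersection joins are equivalent to unions of queries with equality joins. Theorem 5.3 has the same form, and our binary splitting follows that idea. Here the available trees also depend on the automaton and the path, and iteration gives infinitely many queries. Freydenberger and Thompson [16] study acyclicity for core spanners, and Pinto and Riveros [24] relate hierarchical queries to automata on event streams. Evaluating guarded rules by grounding them, as in Section 6.2, is the method of [17].

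**Factorization Forests.** Bojańczyk and Parys [10] use factorization forests to evaluate XPath with data equality in linear time. Our cores are a variant of the skeletons used for polyregular functions [9, 15]. The new ingredients here are the hypergraphs of boxed paths, the reductions in both directions, and the separator bound that handles iteration.

## 8 Conclusion and Future Work

We have shown that matching with non-iterated single-letter backreferences has, in the worst case over refinements, exactly the exponent of a computable finite set of conjunctive queries. Acyclicity of the associated hypergraphs guarantees near-linear matching even under iteration.

Several questions remain open: (i) for automata that are not idling, we prove only that acyclicity is sufficient; (ii) we do not classify groups of unbounded length, unless they capture whole tokens; (iii) Proposition 6.4 uses disequalities, so it does not settle the question for individual regexes; and (iv) our constants and powers of $\log n$ depend heavily on the automaton and would have to be reduced for a practical matcher.
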